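\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\sr}{\operatorname{sr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\RDU}{\operatorname{RDU}}

\title{A short proof of the reverse decomposition of unipotents over noncommutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

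\begin{abstract}
\noindent
Let $\sigma\in\GL_n(R)$ with $n\geq 3$. Preusser bounded the number of $\E_n(R)$-conjugates of $\sigma^{\pm1}$ needed to express a transvection $t_{kl}(\sigma_{ij})$ over von Neumann regular rings, Banach algebras, rings of stable rank less than $n$, rings with Euclidean algorithm and almost commutative rings. We deduce all these results from one identity with four factors, which holds over any ring when the matrix has a zero nondiagonal entry. The shorter proof also lowers the bound for Banach algebras from $160$ to $32$, and the bounds for rings with Euclidean algorithm from $8$, $8(n-1)$ and $80(n-1)$ to $4$, $4$ and $16$.
\end{abstract}

\section{Introduction}

The subgroups of $\GL_n(R)$ normalised by the elementary subgroup $\E_n(R)$ were described in terms of ideals of $R$ by H.\ Bass \cite{bass}, under a stable range condition. J.\ Wilson \cite{wilson}, I.\ Golubchik \cite{golubchik} and L.\ Vaserstein \cite{vas,vasban,vasneum} carried this description over to many other rings. The central step is to show that such a subgroup contains, together with a matrix $\sigma$, the transvections $t_{kl}(\sigma_{ij})$ with $i\neq j$ and $k\neq l$.

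One may ask how many conjugates of $\sigma^{\pm1}$ this takes. J.\ Brenner \cite{brenner} found a bound over the integers, and R.\ Preusser \cite{pcomm} proved that eight conjugates suffice over every commutative ring. Following N.\ Vavilov \cite{vavilov}, results of this kind are called {\it reverse decomposition of unipotents}. Let $n\geq 3$. We say that $\GL_n(R)$ {\it satisfies $\RDU(m)$} if, for all $\sigma\in\GL_n(R)$, $i\neq j$, $k\neq l$ and $a,b,c\in R$,
\begin{enumerate}[(i)]
\itemsep0pt
\item $t_{kl}(a\sigma_{ij}b)$ can be written with $m$ factors, and
\item $t_{kl}(a(c\sigma_{ii}-\sigma_{jj}c)b)$ can be written with $3m$ factors,
\end{enumerate}
each factor being an $\E_n(R)$-conjugate of $\sigma$ or $\sigma^{-1}$. The main result of Preusser's paper \cite{p} is that this holds for the following rings, with $m$ as in the middle column. We prove it with $m$ as in the last column.

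\begin{center}
\begin{tabular}{l|c|c}
hypothesis on $R$ & $m$ in \cite{p} & $m$ here\\ \hline
commutative & $8$ & $8$\\
von Neumann regular & $8$ & $8$\\
Banach algebra, or any ring with property \eqref{eqB} & $160$ & $32$\\
$\sr(R)=1$ & $8$ & $8$\\
$1<\sr(R)<n$ & $16$ & $16$\\
$d$-term Euclidean algorithm, $d\leq n-2$ & $8$ & $4$\\
$(n-1)$-term Euclidean algorithm & $8(n-1)$ & $4$\\
strong $n$-term Euclidean algorithm & $80(n-1)$ & $16$\\
almost commutative, with centre $C$ & $8q$ & $8q$
\end{tabular}
\end{center}

\noindent
In the last row $q$ is finite and at most the number of maximal ideals of $C$. In \cite{p} it may depend on the matrix, whereas here it depends only on $R$. Inserting $\sigma\sigma^{-1}$ shows that $\RDU(m)$ implies $\RDU(m+2)$, so the last column contains all the results of the middle one.

The proof in \cite{p}, like its sequel for exchange rings \cite{pex}, uses a calculus of ``simultaneous reduction'' of pairs of matrices. Three chains of reductions give the key proposition of \cite{p}, and three more are needed for Banach algebras and for the strong Euclidean algorithm. Almost commutative rings are treated by localisation. We use neither pairs nor localisation. Instead we observe that if a row of $\sigma$ has a zero nondiagonal entry, then every right linear combination of its nondiagonal entries is reached with four conjugates (Proposition \ref{propkey}). Everything else consists in finding such a row in a conjugate or a commutator of $\sigma$.

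Several ingredients are known. The group identity behind Proposition \ref{propkey} is the commutator trick familiar from simplicity proofs such as Higman's \cite{higman}; see \cite{bip} and \cite[Lemma 2.1]{gg} for quantitative forms. Using a zero entry to produce transvections is classical, see \cite{petechuk}. The closest precedent of Proposition \ref{propkey} is the double commutator formula of K\k{e}dra, Libman and Martin \cite[Lemma 6.7]{klm} for $\SL_n$ over commutative rings, and the bound $4$ over fields is in \cite{pfields}. Commuting $\sigma$ with a transvection that fixes one of its rows is the idea of \cite{sv,pcomm}. Steps adapted from \cite{p} are indicated where they occur, but no result of that paper is assumed.

Sections 2 and 3 fix notation and a way of counting conjugates. Section 4 contains the identity and its corollaries, and Sections 5--10 apply them to the rings in the table. Section 11 discusses what remains open.

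\section{Notation}

For elements of a group we write $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. The letter $R$ stands for an associative ring with $1\neq0$, and $n\geq3$ is an integer. The identity matrix is $e$, its columns are $e_1,\dots,e_n$, and its rows are $e_1^t,\dots,e_n^t$. A matrix $\sigma$ has entries $\sigma_{ij}$ and rows $\sigma_{i*}$. For $\sigma^{-1}$ we write $\sigma'_{ij}$ and $\sigma'_{i*}$.

\section{The general linear group and its elementary subgroup}

Inside the group $\GL_n(R)$ of invertible $n\times n$ matrices, the {\it elementary transvections} $t_{ij}(x)=e+e_ixe_j^t$ $(i\neq j,\ x\in R)$ generate the subgroup $\E_n(R)$. If $v$ is a column with $v_j=0$ and $u$ is a row with $u_j=0$, then
\[
e+ve_j^t=\prod_{p\neq j}t_{pj}(v_p)\qquad\text{and}\qquad e+e_ju=\prod_{p\neq j}t_{jp}(u_p)
\]
lie in $\E_n(R)$. We also note that, for $\sigma,\rho\in\GL_n(R)$,
\begin{equation}\label{eqrow}
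\rho_{1*}=e_1^t\quad\Longrightarrow\quad(\sigma^\rho)_{1*}=\sigma_{1*}\rho.
\end{equation}

\begin{lemma}\label{lemperm}
Given $i\neq j$ and $k\neq l$, there are $\rho\in\E_n(R)$ and $\epsilon=\pm1$ such that $(\sigma^\rho)_{kl}=\epsilon\sigma_{ij}$ and $t_{ij}(x)^\rho=t_{kl}(\epsilon x)$ for all $\sigma$ and $x$.
\end{lemma}
\begin{proof}
The matrix $t_{rs}(1)t_{sr}(-1)t_{rs}(1)$ is a signed permutation matrix for the transposition $(r\,s)$. Take for $\rho$ a product of such matrices with $\rho e_k=\pm e_i$ and $\rho e_l=\pm e_j$.
\end{proof}

\begin{definition}
For $\sigma\in\GL_n(R)$ and $m\in\N$, let $I_m(\sigma)$ be the set of $x\in R$ such that every $t_{kl}(axb)$ with $k\neq l$ and $a,b\in R$ is a product of $m$ $\E_n(R)$-conjugates of $\sigma^{\pm1}$.
\end{definition}

By Lemma \ref{lemperm} it is enough to check this for one pair $(k,l)$. The following rules, in which $\rho\in\E_n(R)$, will be used without comment:
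\begin{gather*}
aI_m(\sigma)b\subseteq I_m(\sigma),\qquad I_m(\sigma)+I_{m'}(\sigma)\subseteq I_{m+m'}(\sigma),\\
I_m(\sigma^{-1})=I_m(\sigma^\rho)=I_m(\sigma),\qquad I_m([\sigma,\rho])=I_m([\rho,\sigma])\subseteq I_{2m}(\sigma).
\end{gather*}
They follow from the definition, from $t_{kl}(x+y)=t_{kl}(x)t_{kl}(y)$, and from the fact that $[\sigma,\rho]=[\rho,\sigma]^{-1}$ is a product of two conjugates of $\sigma^{\pm1}$.

The next lemma is the standard reduction from \cite{pcomm,p}. It leaves us with a single entry to consider.

\begin{lemma}\label{lemone}
Fix $r\neq s$. If $\sigma_{rs}\in I_m(\sigma)$ for all $\sigma\in\GL_n(R)$, or $\sigma'_{rs}\in I_m(\sigma)$ for all $\sigma\in\GL_n(R)$, then $\GL_n(R)$ satisfies $\RDU(m)$.
\end{lemma}
\begin{proof}
The two hypotheses are equivalent because $I_m(\sigma^{-1})=I_m(\sigma)$. By Lemma \ref{lemperm} they give $\sigma_{ij}\in I_m(\sigma)$ for all $\sigma$ and all $i\neq j$, which is (i). For (ii), put $\xi=t_{ji}(c)\sigma t_{ji}(-c)$. Then
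\[
c\sigma_{ii}-\sigma_{jj}c=\xi_{ji}-\sigma_{ji}+c\sigma_{ij}c\in I_{3m}(\sigma).\qedhere
\]
\end{proof}

\section{The key results}

\subsection{An identity in groups}

\begin{lemma}\label{lemgroup}
Let $\alpha,\beta,\sigma$ be elements of a group. If $\alpha^\sigma$ commutes with $\beta$, then
\[
\beta^{-1}\beta^\alpha=(\sigma^{-1})^{\alpha\beta}\cdot\sigma^\beta\cdot\sigma^{-1}\cdot\sigma^\alpha.
\]
\end{lemma}
\begin{proof}
Put $\gamma=\sigma^{-1}\sigma^\alpha=(\alpha^\sigma)^{-1}\alpha$. By hypothesis $\beta^\alpha=\beta^\gamma$. Thus $\beta^{-1}\beta^\alpha=(\gamma^{-1})^\beta\gamma$, which is the stated product.
\end{proof}

\subsection{Application to general linear groups}

In this subsection $R$ is arbitrary and $\sigma\in\GL_n(R)$.

\begin{proposition}\label{propkey}
Suppose that $\sigma_{ij}=0$ for some $i\neq j$. Then $\sigma_{i*}v\in I_4(\sigma)$ for every column $v$ with $v_i=0$.
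\end{proposition}
\begin{proof}
Write $u=\sigma_{i*}$ and let $a,b\in R$. Since $v_i=0$ and $u_j=0$, the matrices
\[
\alpha=e+vbe_i^t\qquad\text{and}\qquad\beta=e+e_jau
\]
lie in $\E_n(R)$. We have $\alpha^\sigma=e+(\sigma^{-1}vb)u$ and $u\sigma^{-1}v=v_i=0$. So both $\alpha^\sigma$ and $\beta$ have the form $e+wu$ with $uw=0$. Such matrices commute, because $(e+wu)(e+w'u)=e+(w+w')u$. On the other hand $\alpha$ fixes $e_j$, whence
\[
\beta^\alpha=e+e_jau\alpha=e+e_jau+e_j(auvb)e_i^t=\beta\,t_{ji}(auvb).
\]
Lemma \ref{lemgroup} now gives
\[
t_{ji}(auvb)=(\sigma^{-1})^{\alpha\beta}\cdot\sigma^\beta\cdot\sigma^{-1}\cdot\sigma^\alpha.\qedhere
\]
\end{proof}

One more commutator turns a linear relation into a zero entry. This recovers \cite[Proposition 9(i)]{p}; the other two parts of that proposition will not be needed.

\begin{corollary}\label{correl}
Let $v$ be a column with $\sigma_{i*}v=0$ and with $v_j=0$ for some $j\neq i$. Then $v_i\in I_8(\sigma)$.
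\end{corollary}
\begin{proof}
The matrix $\tau=e+ve_j^t\in\E_n(R)$ fixes the row $\sigma_{i*}$. Hence the $i$-th row of $\xi=[\sigma,\tau^{-1}]$ is
\[
\sigma_{i*}\tau^{-1}\sigma^{-1}\tau=e_i^t\tau=e_i^t+v_ie_j^t.
\]
As $n\geq3$, this row has a zero nondiagonal entry. By Proposition \ref{propkey}, $v_i=\xi_{i*}e_j\in I_4(\xi)\subseteq I_8(\sigma)$.
\end{proof}

\begin{corollary}\label{cordiv}
Let $i\neq j$ and $z\in R$. If $\sigma_{ij}z\in\sigma_{ii}R$, then $\sigma_{ij}z\in I_8(\sigma)$. In particular, $\sigma_{ij}\in I_8(\sigma)$ whenever $\sigma_{ii}$ is right invertible.
\end{corollary}
\begin{proof}
If $\sigma_{ij}z=\sigma_{ii}x$, then Corollary \ref{correl} with $v=e_ix-e_jz$ gives $x\in I_8(\sigma)$. Multiply by $\sigma_{ii}$.
\end{proof}

\begin{corollary}\label{corcent}
Let $c\in R$, and let $z$ be a central element of $R$ lying in the right ideal $(\sigma_{11}+(1-\sigma_{11}\sigma'_{11})c)R$. Then $\sigma_{12}z\in I_8(\sigma)$.
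\end{corollary}
\begin{proof}
Put $\rho=\prod_{p\neq1}t_{p1}(\sigma'_{p1}c)$ and $\xi=\sigma^\rho$. By \eqref{eqrow} we have $\xi_{12}=\sigma_{12}$ and
\[
\xi_{11}=\sigma_{11}+\sum_{p\neq1}\sigma_{1p}\sigma'_{p1}c=\sigma_{11}+(1-\sigma_{11}\sigma'_{11})c.
\]
Thus $\xi_{12}z=z\xi_{12}\in\xi_{11}R$, and Corollary \ref{cordiv} applies to $\xi$.
\end{proof}

The last corollary splits a relation into two shorter ones, as in \cite[Corollary 13]{p}. It covers both the stable range and the strong Euclidean algorithm.

\begin{corollary}\label{corsplit}
If $(\sigma\tau)_{1n}=0$ for some $\tau\in\E_n(R)$ with $\tau_{11}=1$, then $\sigma'_{12}\in I_{16}(\sigma)$.
\end{corollary}
\begin{proof}
The matrix $\mu=\prod_{p\neq1}t_{1p}(\tau_{1p})$ has the same first row as $\tau$, so $\rho=\tau\mu^{-1}$ has first row $e_1^t$. Put $\xi=\sigma^\rho$. By \eqref{eqrow}, the row $\xi_{1*}=\sigma_{1*}\rho$ annihilates the columns
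\[
v=\rho^{-1}\sigma^{-1}e_2\qquad\text{and}\qquad w=\rho^{-1}\tau e_n=\mu e_n=e_n+e_1\tau_{1n}.
\]
The second entry of $wv_n$ and the last entry of $v-wv_n$ vanish. By Corollary \ref{correl}, the first entries of these two columns lie in $I_8(\xi)=I_8(\sigma)$. Their sum is $v_1=\sigma'_{12}$.
\end{proof}

In each of the theorems below, $\sigma$ is an arbitrary element of $\GL_n(R)$ and the proof verifies the hypothesis of Lemma \ref{lemone}.

\section{RDU over commutative rings}

\begin{theorem}
If $R$ is commutative, then $\GL_n(R)$ satisfies $\RDU(8)$.
\end{theorem}
\begin{proof}
Corollary \ref{correl} with $i=1$ and $v=e_1\sigma_{12}-e_2\sigma_{11}$ gives $\sigma_{12}\in I_8(\sigma)$.
\end{proof}

\section{RDU over von Neumann regular rings}

A ring $R$ is {\it von Neumann regular} when $x\in xRx$ for all $x\in R$.

\begin{theorem}
If $R$ is von Neumann regular, then $\GL_n(R)$ satisfies $\RDU(8)$.
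\end{theorem}
\begin{proof}
Write $\sigma_{21}=\sigma_{21}z\sigma_{21}$ and put $\xi=\sigma^{t_{12}(\sigma_{11}z)}$. Then $\xi_{11}=\sigma_{11}(1-z\sigma_{21})$, so $\xi_{11}z\sigma_{21}=0$. Corollary \ref{correl}, applied to $\xi$ with $i=1$ and $v=e_1z\sigma_{21}$, gives $z\sigma_{21}\in I_8(\sigma)$. Hence $\sigma_{21}=\sigma_{21}z\sigma_{21}\in I_8(\sigma)$.
\end{proof}

\section{RDU over Banach algebras}

Let $R^*$ be the set of right invertible elements of $R$. As in \cite{p}, we assume only that
\begin{equation}\label{eqB}
\text{for all }r,s\in R\text{ some }y\in R^*\text{ satisfies }1+rys\in R^*.
\end{equation}
In a Banach algebra one can take for $y$ a small nonzero scalar and invert $1+rys$ by the geometric series.

\begin{theorem}
If $R$ has property \eqref{eqB}, then $\GL_n(R)$ satisfies $\RDU(32)$.
\end{theorem}
\begin{proof}
For $y,z\in R$ put $\xi=[t_{23}(-y),\sigma]$ and $\zeta=[\sigma^{-1},t_{31}(z)]$. Then
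\[
\xi_{1*}=e_1^t+\sigma_{12}y\sigma'_{3*}\qquad\text{and}\qquad\zeta_{3*}=(e_3^t+\sigma'_{33}z\sigma_{1*})\,t_{31}(-z).
\]
With $w=z\sigma_{11}-z\sigma_{13}z$ we read off
\begin{align*}
\xi_{11}&=1+\sigma_{12}y\sigma'_{31},&\xi_{13}&=\sigma_{12}y\sigma'_{33},\\
\zeta_{33}&=1+\sigma'_{33}z\sigma_{13},&\zeta_{31}&=\sigma'_{33}w-z.
\end{align*}
By \eqref{eqB} we can choose $y,z\in R^*$ such that $\xi_{11},\zeta_{33}\in R^*$. Corollary \ref{cordiv} then puts $\xi_{13}$ and $\zeta_{31}$ in $I_{16}(\sigma)$. Therefore
\[
\sigma_{12}yz=\xi_{13}w-\sigma_{12}y\zeta_{31}\in I_{32}(\sigma).
\]
Since $yz$ is right invertible, $\sigma_{12}\in I_{32}(\sigma)$.
\end{proof}

The commutator $\zeta$ comes from the first step of the proof in \cite[Section 7]{p}. The commutator $\xi$ replaces the other two steps.

\section{RDU in the stable range}

A row $(u_1,\dots,u_d)$ is {\it unimodular} if $u_1R+\dots+u_dR=R$. The inequality $\sr(R)\leq s$ for the {\it stable rank} means the following: for each unimodular row $(u_1,\dots,u_d)$ with $d>s$ there are $x_p\in R$ such that $(u_1+u_dx_1,\dots,u_{d-1}+u_dx_{d-1})$ is unimodular.

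\begin{theorem}
If $\sr(R)=1$, then $\GL_n(R)$ satisfies $\RDU(8)$.
\end{theorem}
\begin{proof}
The row $(\sigma_{11},1-\sigma_{11}\sigma'_{11})$ is unimodular, so $\sigma_{11}+(1-\sigma_{11}\sigma'_{11})c$ is right invertible for some $c$. Apply Corollary \ref{corcent} with $z=1$.
\end{proof}

\begin{theorem}
If $\sr(R)<n$, then $\GL_n(R)$ satisfies $\RDU(16)$.
\end{theorem}
\begin{proof}
Since $\sigma_{1*}$ is unimodular, there are $x_p,y_p\in R$ with
\[
\sum_{p<n}(\sigma_{1p}+\sigma_{1n}x_p)y_p=-\sigma_{1n}.
\]
The matrix $\tau=\prod_{p<n}t_{np}(x_p)\cdot\prod_{p<n}t_{pn}(y_p)$ has $\tau_{11}=1$ and $(\sigma\tau)_{1n}=0$. Apply Corollary \ref{corsplit}.
\end{proof}

\section{RDU over rings with Euclidean algorithm}

In the terminology of \cite{p}, $R$ has a {\it $d$-term Euclidean algorithm} if every row of length $d$ acquires a zero entry on right multiplication by a suitable $\tau\in\E_d(R)$. The algorithm is {\it strong} if one can always arrange that $\tau_{11}=1$ and that the zero is the last entry.

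\begin{theorem}\label{thmeucl}
If $R$ has a $d$-term Euclidean algorithm for some $d\leq n-1$, then $\GL_n(R)$ satisfies $\RDU(4)$.
\end{theorem}
\begin{proof}
Applying the algorithm to the last $d$ entries of $\sigma_{1*}$, we get $\rho\in\E_n(R)$ with first row $e_1^t$ such that $(\sigma\rho)_{1j}=0$ for some $j>1$. Put $\xi=\sigma^\rho$ and $v=\rho^{-1}e_2$. Then $v_1=0$, and $\xi_{1j}=0$ by \eqref{eqrow}. Proposition \ref{propkey} gives $\sigma_{12}=\xi_{1*}v\in I_4(\xi)=I_4(\sigma)$.
\end{proof}

\begin{theorem}
If $R$ has a strong $n$-term Euclidean algorithm, then $\GL_n(R)$ satisfies $\RDU(16)$.
\end{theorem}
\begin{proof}
The algorithm, applied to $\sigma_{1*}$, yields the hypothesis of Corollary \ref{corsplit}.
\end{proof}

\section{RDU over almost commutative rings}

Let $C$ be the centre of $R$ and $\Max(C)$ its set of maximal ideals. The ring $R$ is {\it almost commutative} if it is a finitely generated $C$-module. We need two textbook facts.
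\begin{itemize}
\itemsep0pt
\item (Bass; see \cite[(20.9)]{lam}.) If $A$ is a finite-dimensional algebra over a field and $rA+sA=A$, then $r+sc$ is invertible for some $c\in A$.
\item (Nakayama; see \cite[Corollary 2.5]{am}.) If $M$ is a finitely generated $C$-module and $\m M=M$ for an ideal $\m$ of $C$, then some element of $1+\m$ annihilates $M$.
\end{itemize}

\begin{lemma}\label{lemalm}
If $R$ is almost commutative, there is a positive integer $q\leq|\Max(C)|$ with the following property. For all $x,y\in R$ there are $c_1,\dots,c_q\in R$ and $z_1,\dots,z_q\in C$ such that
\[
z_p\in(x+(1-xy)c_p)R\qquad\text{and}\qquad z_1+\dots+z_q=1.
\]
\end{lemma}
\begin{proof}
First fix $x$ and $y$, and let $\m\in\Max(C)$. The algebra $R/\m R$ is finite-dimensional over $C/\m$, so there is a $c_\m\in R$ for which $\theta_\m=x+(1-xy)c_\m$ is invertible modulo $\m R$. Then $M=R/\theta_\m R$ satisfies $\m M=M$. Hence $\theta_\m R$ contains an element $z_\m\in1+\m$. No maximal ideal of $C$ contains all the $z_\m$, so $1$ is a finite $C$-linear combination of them. Its terms are the required $z_p$.

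It remains to make their number independent of $x$ and $y$. If $\Max(C)$ is finite, take $q=|\Max(C)|$, allowing zero terms. Otherwise consider the ring $S$ of all functions $R\times R\to R$. Its centre consists of the $C$-valued functions, so $S$ is generated over its centre by finitely many constants. Apply the first paragraph to $S$ and the two coordinate functions, and evaluate the result at $(x,y)$.
\end{proof}

\begin{theorem}\label{thmalm}
If $R$ is almost commutative, then $\GL_n(R)$ satisfies $\RDU(8q)$ for a positive integer $q\leq|\Max(C)|$ depending only on $R$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemalm} to $x=\sigma_{11}$ and $y=\sigma'_{11}$. By Corollary \ref{corcent} each $\sigma_{12}z_p$ lies in $I_8(\sigma)$. Hence $\sigma_{12}=\sum_p\sigma_{12}z_p\in I_{8q}(\sigma)$.
\end{proof}

\section{Open problems}

Preusser \cite[Section 11]{p} asks which rings admit a bound that is independent of $\sigma$ and $n$, and what the best bounds are. By Theorem \ref{thmalm} every almost commutative ring admits one.

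The bound in Theorem \ref{thmeucl} is best possible. Indeed, $\mathbb{Q}$ has a $2$-term Euclidean algorithm, and the companion matrix $\sigma\in\GL_n(\mathbb{Q})$ of $X^n+2$ has $\sigma_{21}=1$. By \cite[Section 3]{pfields}, $t_{12}(1)$ is not a product of fewer than four conjugates of $\sigma^{\pm1}$.

Our argument does not settle the following questions. The last one is essentially posed in \cite{p}.

\begin{question}
Can $8$ be lowered for commutative rings, von Neumann regular rings or rings of stable rank $1$?
\end{question}

\begin{question}
Is there one bound that works for all almost commutative rings?
\end{question}

\begin{question}
Does Corollary \ref{corsplit} hold, with some number of factors, without the assumption $\tau_{11}=1$?
\end{question}

\end{document}
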